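\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{theorem*}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\supp}{supp}
\newcommand{\T}{\mathcal{T}}

\title{Intersecting parabolic subgroups in FC type Artin groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Morris-Wright showed that two finite type parabolic subgroups of an FC type Artin group intersect in a finite type parabolic subgroup. Her proof rests on the corresponding theorem for finite type Artin groups, due to Cumplido, Gebhardt, Gonz\'alez-Meneses and Wiest. We give a short proof of both results. The main step is a pigeonhole argument in the prefix lattice, which shows that in a finite type Artin group the intersection is, up to conjugation, generated by positive elements. No normal forms, summit sets, parabolic closures or CAT(0) geometry are used.
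\end{abstract}

\section{Introduction}

Each subset $T$ of the generating set $S$ of an Artin group $A_S$ generates a subgroup $A_T$, and the conjugates of these subgroups are called \textit{parabolic subgroups}. Van der Lek \cite{VanderLek} proved that $A_T$ is again an Artin group and that $A_R\cap A_T=A_{R\cap T}$. Once conjugates are allowed, it is much less clear that an intersection of parabolic subgroups is parabolic.

The question is most approachable for Artin groups of \textit{finite type}, whose Coxeter groups are finite, and for those of \textit{FC type}, which are assembled from finite type groups by amalgamation. In \cite[Theorem 9.5]{CGGW}, Cumplido, Gebhardt, Gonz\'alez-Meneses and Wiest settle the finite type case. They first use summit sets to show that every element has a \textit{parabolic closure}, a smallest parabolic subgroup containing it. A study of normal forms then identifies the intersection with the closure of a well chosen element. In \cite[Theorem 6.10]{GMM}, Gonz\'alez-Meneses and Marin shorten this proof considerably by means of swaps and recurrent elements, while keeping the same two stages.

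In \cite[Theorem 3.1]{MW}, Morris-Wright passes from finite type to FC type for a pair of finite type parabolic subgroups, using the CAT(0) geometry of the Deligne complex \cite{CharneyDavis}. In \cite[Corollary 1.2]{MPV}, M\"oller, Paris and Varghese use Bass--Serre trees instead, and need only one of the two subgroups to be of finite type. Both papers quote the finite type theorem, which is where most of the work lies. A recent preprint of OpenAI \cite{OpenAI} treats all parabolic subgroups of all Artin groups, by a much longer argument based on a categorical action and harmonic height functions.

This paper gives a direct proof of Morris-Wright's theorem, in the stronger form found in \cite{MPV}, with the finite type case included.

\begin{theorem*}{\ref{thm:main}}
Let $P$ and $Q$ be parabolic subgroups of an FC type Artin group $A_S$. If $P$ is of finite type, then $P\cap Q$ is a parabolic subgroup of finite type.
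\end{theorem*}

The idea is to treat the whole intersection at once, rather than one element at a time. In a finite type Artin group, taking joins of larger and larger finite subsets of $P\cap Q$ produces a conjugate of $P\cap Q$ that is generated by positive elements (Lemma \ref{lem:joins}). A parabolic subgroup that contains a positive word contains each of its letters (Lemma \ref{lem:letters}). So this conjugate is generated by a subset of $S$. An induction along a tree then gives the FC type case. Parabolic closures, which were the first stage of the proofs in \cite{CGGW,GMM}, come out as a corollary.

Lemma \ref{lem:joins} is the new ingredient. It is related in spirit to the convexity of summit sets \cite{FGM} and to the recurrence arguments of \cite{GMM}, which concern a single element. The statement of Lemma \ref{lem:letters} is known from \cite{CGGW}; see also \cite[Section 4]{DGM}. The plan of its proof, removing one ribbon at a time from a conjugator, goes back to Paris \cite{Paris} and Godelle \cite{Godelle}, and we carry it out by a short count of lengths. The induction along the tree is adapted from \cite{MPV} and \cite{MW}. No result from any of these papers is assumed. We rely only on van der Lek's theorem, the classical work of Brieskorn--Saito and Deligne, and textbook facts about Coxeter groups and amalgams.

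Section \ref{sec:background} states these classical results and draws three consequences from them. Section \ref{sec:intersections} proves the theorem.

\section{Background on Artin groups and the prefix order}\label{sec:background}

Let $\Gamma$ be a finite simplicial graph with vertex set $S$, in which each edge $\{s,t\}$ carries an integer label $m_{st}\geq 2$. The \textit{Artin group} of $\Gamma$ is
\[
A_S=\langle\, S \mid \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}\ \text{ for each edge }\{s,t\}\,\rangle ,
\]
and the \textit{Coxeter group} $W_S$ is its quotient by the relations $s^2=1$. By \cite{VanderLek}, the subgroup $A_T$ generated by $T\subseteq S$ is the Artin group of the full subgraph on $T$, and $A_R\cap A_T=A_{R\cap T}$ for all $R,T\subseteq S$.

We call $A_T$ and its conjugates \textit{finite type} when $W_T$ is finite. This forces $T$ to span a clique, since two non-adjacent vertices generate an infinite dihedral group. The group $A_S$ is \textit{FC type} if, conversely, $A_T$ is finite type for every clique $T$. This property passes to each subgroup $A_T$.

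For the rest of this section $A_S$ is of finite type. An element is \textit{positive} if it is a product, possibly empty, of elements of $S$. We write $a\leq b$, and call $a$ a \textit{prefix} of $b$, if $a^{-1}b$ is positive. A word in $S$ is \textit{reduced} if no shorter word has the same image in $W_S$. The following facts are due to Brieskorn and Saito \cite{BS} and Deligne \cite{Deligne}.

\begin{enumerate}[(G1)]
\item All positive words for a positive element $p$ have the same length $|p|$ and the same set of letters $\supp(p)$. The relation $\leq$ is a lattice order on $A_S$. Left multiplication preserves this order, and hence its meets $\wedge$ and joins $\vee$.
\item Reduced words with the same image in $W_S$ represent the same element of $A_S$. Such elements are called \textit{simple}. If $\Delta$ is the simple element over the longest element of $W_S$, then $a$ is simple if and only if $1\leq a\leq\Delta$.
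\item Conjugation by $\Delta$ permutes $S$, and $\Delta^2$ is central. Each $a\in A_S$ satisfies $\Delta^{-2k}\leq a\leq\Delta^{2k}$ for all large $k$.
\end{enumerate}

The same facts hold in each $A_T$, where we write $\Delta_T$ in place of $\Delta$. We will need three standard consequences, and we include their proofs.

\begin{remark}\label{rem:cosets}
\textit{A positive element of $A_T$ has support in $T$, and every coset $gA_T$ is closed under joins.} Indeed, a positive $p\in A_T$ is a prefix of some $\Delta_T^{2k}$, so $\supp(p)\subseteq T$. Given $a,b\in A_T$, choose $k$ such that both lie between $\Delta_T^{-2k}$ and $\Delta_T^{2k}$. Then $1\leq\Delta_T^{2k}(a\vee b)\leq\Delta_T^{4k}$, so the middle term has support in $T$ and $a\vee b\in A_T$. Left multiplication by $g$ gives the claim for $gA_T$.
\end{remark}

\begin{remark}\label{rem:exchange}
\textit{Let $a,b$ be positive and $s,t\in S$. If $sa=bt$ is simple and $s\not\leq b$, then $a=b$.} This is the exchange condition \cite[Chapter IV, \S1]{Bourbaki}. A positive word for $b$ followed by $t$ is a reduced word, and left multiplication by $s$ shortens its image in $W_S$. So we may delete one letter and put $s$ in front without changing that image. By (G2), this does not change the element $bt$ of $A_S$ either. If the deleted letter belonged to the word for $b$, cancelling $t$ would give $s\leq b$. Hence it is the final $t$, and $sb=bt=sa$.
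\end{remark}

\begin{remark}\label{rem:omega}
\textit{For $X\subseteq S$, the positive element $\omega=\Delta_X^{-1}\Delta$ satisfies}
\[
s\leq\omega\iff s\notin X\quad (s\in S),
\qquad\text{\textit{and}}\qquad
\omega\leq s\omega\leq\Delta\quad (s\in X).
\]
To see this, recall that right multiplication by $s\in S$ shortens the longest element of $W_X$ exactly when $s\in X$. So $\Delta_Xs$ is simple exactly when $s\notin X$, which is the first claim. Now let $s\in X$. Then $\Delta_Xs\Delta_X^{-1}$ and $\Delta_Xs^{-1}$ are positive. Conjugating them by $\Delta$ shows that $\omega^{-1}s\omega$ and $(s\omega)^{-1}\Delta$ are positive, which is the second claim.
\end{remark}

\section{Intersections of parabolic subgroups}\label{sec:intersections}

We prove the theorem in a slightly more precise form, which is suited to induction.

\begin{theorem}\label{thm:main}
Let $P$ and $Q$ be parabolic subgroups of an FC type Artin group $A_S$. If $P$ is of finite type, then $P\cap Q$ is a parabolic subgroup of finite type. More precisely, for every $Y\subseteq S$ we have
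\[
P\cap A_Y=uA_Zu^{-1}
\]
for some $u\in A_Y$ and some $Z\subseteq Y$ with $A_Z$ of finite type.
\end{theorem}

The proof uses two lemmas about finite type Artin groups. The first reduces the problem to positive elements.

\begin{lemma}\label{lem:joins}
Let $A_S$ be of finite type and let $H=gA_Xg^{-1}\cap A_Y$, where $X,Y\subseteq S$ and $g\in A_S$. Then $u^{-1}Hu$ is generated by positive elements for some $u\in A_Y$.
\end{lemma}

\begin{proof}
List the elements of $H$ as $h_1,h_2,\dots$, allowing repetitions, and set
\[
u_n=h_1\vee\dots\vee h_n,\qquad v_n=h_1g\vee\dots\vee h_ng .
\]
Since $h_i\in A_Y$ and $h_ig\in gA_X$, Remark \ref{rem:cosets} gives $u_n\in A_Y$ and $v_n\in gA_X$.

By (G3) there is a central element $\delta=\Delta^{2k}$ with $\delta^{-1}\leq g\leq\delta$. Then $\delta^{-1}h_i\leq h_ig\leq\delta h_i$ for each $i$, and taking joins gives $\delta^{-1}u_n\leq v_n\leq\delta u_n$. So $u_n^{-1}v_n$ lies between $\delta^{-1}$ and $\delta$. This interval is finite, because its translate by $\delta$ consists of positive elements of length at most $|\delta^2|$. Hence $u_n^{-1}v_n$ is constant as $n$ ranges over some infinite set $N$. Fix $m\in N$ and put $u=u_m$. For every $n\in N$ we have
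\[
u_nu^{-1}=v_nv_m^{-1}\in A_Y\cap gA_Xg^{-1}=H .
\]

Now let $h\in H$. Choose $n\in N$ with $n\geq m$, so large that $hh_1,\dots,hh_m$ all occur among $h_1,\dots,h_n$. Then $u\leq u_n$ and $hu=hh_1\vee\dots\vee hh_m\leq u_n$. In other words,
\[
p=u^{-1}u_n\qquad\text{and}\qquad p'=u^{-1}h^{-1}u_n
\]
are positive. Both lie in $u^{-1}Hu$ because $u_nu^{-1}\in H$, and $u^{-1}hu=p\,(p')^{-1}$.
\end{proof}

The second lemma passes from positive elements to generators.

\begin{lemma}\label{lem:letters}
Let $A_S$ be of finite type. If a parabolic subgroup $P$ contains a positive element $p$, then it contains $\supp(p)$.
\end{lemma}

\begin{proof}
Write $P=r^{-1}A_Xr$. After multiplying $r$ by a power of $\Delta^2$, we may take $r$ to be positive. We induct on $|r|$, for all $X$ simultaneously. The case $r=1$ is Remark \ref{rem:cosets}. If some $s\in X$ is a prefix of $r$, we can replace $r$ by the shorter element $s^{-1}r$ without changing $P$. So assume that $r\neq1$ and that no element of $X$ is a prefix of $r$.

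Let $q=rpr^{-1}\in A_X$. Since $qr=rp$, we have $1\leq r\leq qr$, and so $q^{-1}\vee1\leq r$. By Remark \ref{rem:cosets}, $q^{-1}\vee1$ is a positive word in $X$, so our assumption on $r$ forces it to be trivial. Thus $q$ is positive, say $q=s_k\cdots s_1$ with $s_i\in X$. Shrinking $X$, and with it $P$, we may assume that $X=\{s_1,\dots,s_k\}$.

Let $\omega=\Delta_X^{-1}\Delta$, and consider the positive elements
\[
\rho_i=(s_i\cdots s_1r)\wedge\omega\qquad(0\leq i\leq k).
\]
We use Remark \ref{rem:omega} throughout. The first letter of a positive word for $r$ is not in $X$, so it is a prefix of $\omega$, and therefore $\rho_0\neq1$. For $i\geq1$, the inequalities $\omega\leq s_i\omega\leq\Delta$ give
\[
\rho_i\ \leq\ (s_i\cdots s_1r)\wedge s_i\omega\ =\ s_i\rho_{i-1}\ \leq\ \Delta .
\]
Moreover $s_i\not\leq\rho_i$, because $s_i\not\leq\omega$. So the first inequality is strict, and $|\rho_i|\leq|\rho_{i-1}|$. On the other hand, $r\leq qr$ gives $\rho_0\leq\rho_k$. Hence all the $\rho_i$ have the same length, and $s_i\rho_{i-1}=\rho_it_i$ for some $t_i\in S$. Remark \ref{rem:exchange} now shows that $\rho_{i-1}=\rho_i$.

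Thus $\rho_0^{-1}s_i\rho_0=t_i$ for every $i$. Writing $r=\rho_0r'$, we obtain $P=(r')^{-1}A_{\{t_1,\dots,t_k\}}\,r'$ with $r'$ positive and shorter than $r$. The induction hypothesis finishes the proof.
\end{proof}

With the two lemmas in hand, the theorem follows by induction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
After conjugating we may assume that $Q=A_Y$, so it is enough to prove the second assertion. We induct on $|S|$.

\medskip
\noindent\textit{Case 1: $\Gamma$ is a clique.} Then $A_S$ is of finite type. By Lemma \ref{lem:joins} there is $u\in A_Y$ such that
\[
u^{-1}(P\cap A_Y)u=u^{-1}Pu\cap A_Y
\]
is generated by positive elements. By Lemma \ref{lem:letters}, the letters of these elements lie in both $u^{-1}Pu$ and $Y$. So this group is $A_Z$, where $Z=Y\cap u^{-1}Pu$.

\medskip
\noindent\textit{Case 2: $\Gamma$ has two distinct non-adjacent vertices $s$ and $t$.} Put $I=S\smallsetminus\{s\}$, $J=S\smallsetminus\{t\}$ and $K=I\cap J$. Comparing presentations gives $A_S=A_I*_{A_K}A_J$. Let $\T$ be the Bass--Serre tree of this amalgam \cite[\S I.4]{Serre}, in which the edge $gA_K$ joins the vertices $gA_I$ and $gA_J$. The edges $vA_K$ with $v\in A_Y$ span an $A_Y$-invariant subgraph $\T_Y$. It is a subtree, since each $y\in Y$ lies in $I$ or $J$, so that $vA_K$ and $vy^{\pm1}A_K$ share a vertex.

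Write $P=gA_Xg^{-1}$ with $A_X$ of finite type. Since $X$ is a clique, $X\subseteq L$ for some $L\in\{I,J\}$. We run a second induction, over all such triples $(g,X,L)$, on the distance $d$ from the vertex $gA_L$ to $\T_Y$. By symmetry assume that $L=I$. For any $v\in gA_I$, the group $v^{-1}Pv$ is a finite type parabolic subgroup of $A_I$, and the theorem holds in $A_I$ by the first induction.

If $d=0$, we can choose $v\in gA_I\cap A_Y$. Then
\[
v^{-1}(P\cap A_Y)v=v^{-1}Pv\cap A_I\cap A_Y=v^{-1}Pv\cap A_{I\cap Y},
\]
and the theorem in $A_I$ gives the result.

If $d>0$, choose $v\in gA_I$ such that $vA_K$ is the first edge of the unique shortest path from $gA_I$ to $\T_Y$. The group $P\cap A_Y$ fixes $gA_I$ and preserves $\T_Y$, so it fixes this edge. Therefore
\[
P\cap A_Y=P'\cap A_Y,\qquad\text{where}\quad P'=P\cap vA_Kv^{-1}.
\]
The theorem in $A_I$, applied to $v^{-1}Pv\cap A_K$, gives $P'=(vw)A_{X'}(vw)^{-1}$ with $w\in A_K$, $X'\subseteq K\subseteq J$ and $A_{X'}$ of finite type. The vertex $vwA_J=vA_J$ is at distance $d-1$ from $\T_Y$, so the second induction applies to $P'$.
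\end{proof}

\begin{remark}
Case 1 alone is the finite type theorem of \cite{CGGW}. It uses finiteness of the Coxeter group in an essential way, since joins need not exist otherwise. The argument above does not address two parabolic subgroups that are both of infinite type; for that, see \cite{OpenAI}.
\end{remark}

We finish by recovering parabolic closures, which were obtained for single elements in \cite[Theorem 1.1]{CGGW} and \cite[Corollary 3.2]{MW}, and for subsets in \cite{MPV}.

\begin{corollary}
Let $A_S$ be of FC type, and let $B$ be a subset of some finite type parabolic subgroup. Then among the parabolic subgroups containing $B$ there is one that lies in all the others, and it is of finite type.
\end{corollary}

\begin{proof}
Choose a subgroup $gA_Yg^{-1}$ containing $B$, with $A_Y$ of finite type and $|Y|$ as small as possible. After conjugating, assume that $g=1$. Let $Q$ be any parabolic subgroup containing $B$. By Theorem \ref{thm:main}, $P=Q\cap A_Y$ is a finite type parabolic subgroup. By the second assertion of that theorem, $P=P\cap A_Y=uA_Zu^{-1}$ with $u\in A_Y$ and $Z\subseteq Y$. Since $B\subseteq P$, minimality gives $Z=Y$. Hence $A_Y=P\subseteq Q$.
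\end{proof}

\end{document}
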